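\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title{Payne's Inequality between Dirichlet and Buckling Eigenvalues
on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payne's conjecture asserts that the $k$-th buckling eigenvalue of a
Euclidean domain is not smaller than its $(k+1)$-st Dirichlet eigenvalue.
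We prove this inequality for all bounded convex domains in $\R^d$,
$d\geq2$, and all indices $k$ above a threshold that depends only on $d$.
No smoothness and no condition on periodic billiard trajectories is
required, and the shift by one can be replaced with any fixed shift.
We also prove the conjecture at every index for all sufficiently elongated
convex domains, and for all convex planar domains with a rotational
symmetry of sufficiently high order. The proof evaluates a boundary
quadratic form on beams that follow a billiard trajectory, and combines
the inequalities of Wirtinger and Fenchel. For convex domains of a given
dimension, the conjecture is thereby reduced to finitely many indices and
a compact family of shapes. This remaining range is not settled here.
\end{abstract}

\section{Introduction and main result}\label{Sec1}

This paper compares the frequencies of a fixed membrane with the buckling
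loads of a clamped plate of the same shape. For convex shapes we show that
Payne's conjectured inequality between the two spectra holds outside a
range of indices and aspect ratios that is bounded in terms of the
dimension alone.

Let $\Omega\subset\R^d$ be a bounded open set. Its Dirichlet and buckling
eigenvalues are
$$
 \lambda_k=\min_{\substack{E\subset H^1_0(\Omega)\\ \dim E=k}}\
 \max_{0\neq u\in E}\frac{\|\nabla u\|^2}{\|u\|^2},
 \qquad
 \Lambda_k=\min_{\substack{E\subset H^2_0(\Omega)\\ \dim E=k}}\
 \max_{0\neq u\in E}\frac{\|\Delta u\|^2}{\|\nabla u\|^2},
$$
where the norms are those of $L^2(\Omega)$. The estimate
$\|\nabla u\|^2\leq\|u\|\,\|\Delta u\|$ gives $\lambda_k\leq\Lambda_k$.
Payne's conjecture is the stronger assertion
\begin{equation}\label{eq1.1}
 \lambda_{k+1}\leq\Lambda_k,\qquad k=1,2,\dots
\end{equation}

In 1955 Payne~\cite{Pa} proved~\eqref{eq1.1} for $k=1$ in the plane. A gap
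in his argument was closed by Friedlander~\cite{Fr04}, and the case $k=1$
holds in every dimension; see~\cite{AL}. Recently Levitin and
Polterovich~\cite{LP} proved~\eqref{eq1.1} in the plane for odd $k$, and for
those even $k$ at which $\Lambda_k=\Lambda_{k+1}$. The general even case is
open, and to our knowledge no index $k\geq2$ has been treated for all convex
domains in a dimension $d\geq3$. The inequality fails at every even index on
an interval~\cite{BLPS}. It also fails on thin flat cylinders and on
hemispheres, as shown by Buoso and Lotoreichik~\cite{BL}, who give a fuller
account of the history.

A two-term Weyl law for buckling eigenvalues is conjectured
in~\cite{BLPS} and verified there for balls and intervals. Asymptotics of
this kind can yield~\eqref{eq1.1} only for $k$ beyond a threshold that
depends on the domain. Our threshold is the same for all convex domains,
including nonsmooth and arbitrarily thin ones.

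We write $\diam\Omega$ for the diameter of $\Omega$ and $\width\Omega$ for
the least width of a slab containing it.

\begin{theorem}\label{Thm1.1}
Let $d\geq2$ and $m\geq1$ be integers. There is a constant $C=C(d,m)$ such
that, for every bounded convex open set $\Omega\subset\R^d$ and every
$k\geq1$,
\begin{equation}\label{eq1.2}
 \Lambda_k(\Omega)\,(\diam\Omega)^2\geq C
 \quad\Longrightarrow\quad
 \lambda_{k+m}(\Omega)<\Lambda_k(\Omega).
\end{equation}
In particular, there are constants $k_0(d,m)$ and $A(d,m)$ such that
$\lambda_{k+m}<\Lambda_k$ holds
\begin{enumerate}
\item[1.] for all bounded convex domains in $\R^d$ and all
$k\geq k_0(d,m)$;
\item[2.] for all $k\geq1$ on every bounded convex domain with
$\diam\Omega\geq A(d,m)\width\Omega$.
\end{enumerate}
\end{theorem}

In Section~\ref{Sec6} we also show that, on any bounded planar open set
invariant under rotation by $2\pi/n$, inequality~\eqref{eq1.1} holds
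whenever $n$ does not divide $k$. Together with Theorem~\ref{Thm1.1}, this
proves the conjecture at all indices for convex planar domains with $n$
large enough.

These results do not prove~\eqref{eq1.1} in full, even for convex domains.
The indices $2\leq k<k_0$ on domains with $\diam\Omega<A\width\Omega$ are not
covered by Theorem~\ref{Thm1.1}. The constants come from a compactness
argument and are not explicit.

The proof runs as follows. Each solution $w$ of the Helmholtz equation at
energy $\Lambda_k$ is orthogonal, in a suitable indefinite sense, to all
buckling trial functions. Hence it suffices to find an $m$-dimensional space
of solutions on which a certain quadratic form $\mathcal C$ is negative.
This step is modelled on the arguments of Friedlander~\cite{Fr91} and
Filonov~\cite{Fi} for the Neumann problem. For smooth $w$, the form
$\mathcal C$ is the difference of the Dirichlet-to-Neumann forms at energies
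$0$ and $\Lambda_k$. A single plane wave, which suffices in the Neumann
problem, makes this difference positive.

We use instead a superposition of narrow beams along a finite billiard
trajectory; see~\cite{Ra} for the classical beam construction. At high
frequency the interior contributions cancel and only the reflection points
matter. If the trajectory meets the boundary at angles
$\beta_0,\dots,\beta_N$, the limit of $\mathcal C$ reproduces the form
$\int(f'^2-f^2)$ on an interval of length $\sum\beta_j$. It is negative
somewhere as soon as $\sum\beta_j>\pi$, that is, as soon as the trajectory
turns by more than $2\pi$ without repeating itself. By Fenchel's theorem
the only trajectories that repeat too early are convex plane polygons, and
we show that no convex body has almost all its trajectories of this kind.
If the domains stay thin on the scale of the wavelength, they converge
to a cylinder, and we use a waveguide mode in place of the beams.

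Section~\ref{Sec2} contains the comparison principle. The billiard
trajectories are found in Section~\ref{Sec3}, and the beams are constructed
in Section~\ref{Sec4}. In Section~\ref{Sec5} we treat thin domains and prove
Theorem~\ref{Thm1.1}. Symmetric domains and other consequences are discussed
in Section~\ref{Sec6}.

\section{Comparison by Helmholtz solutions}\label{Sec2}

In this section $\Omega\subset\R^d$ is any bounded open set. Functions are
complex valued, and inner products are antilinear in the first argument.
Let $G$ be the inverse of the Dirichlet Laplacian in $L^2(\Omega)$. For
$\Lambda>0$ put
$$
 \mathcal C_{\Omega,\Lambda}(w)=\|w\|^2-\Lambda\langle w,Gw\rangle,
 \qquad w\in L^2(\Omega).
$$
By the Dirichlet principle,
\begin{equation}\label{eq2.1}
 \mathcal C_{\Omega,\Lambda}(w)
 =\min_{v\in H^1_0(\Omega)}
 \bigl(\|w\|^2-2\Re\langle w,v\rangle+\Lambda^{-1}\|\nabla v\|^2\bigr).
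\end{equation}
Suppose that $w\in H^1(\Omega)$ solves $(\Delta+\Lambda)w=0$ and that
$w-e\in H^1_0(\Omega)$. Take $v=w-e$ in~\eqref{eq2.1} and use
$\langle\nabla w,\nabla v\rangle=\Lambda\langle w,v\rangle$. This gives
\begin{equation}\label{eq2.2}
 \mathcal C_{\Omega,\Lambda}(w)\leq
 \Lambda^{-1}\|\nabla e\|^2
 -\bigl(\Lambda^{-1}\|\nabla w\|^2-\|w\|^2\bigr).
\end{equation}

The next lemma reflects the known identification of the buckling eigenvalues
with the nonzero eigenvalues of the Krein Laplacian; see~\cite{AGMT}.

\begin{lemma}\label{Lem2.1}
Let $\Lambda=\Lambda_k(\Omega)$. Suppose that $\mathcal C_{\Omega,\Lambda}$ is
negative definite on an $m$-dimensional space $W\subset L^2(\Omega)$ of
solutions of $(\Delta+\Lambda)w=0$. Then $\lambda_{k+m}(\Omega)<\Lambda$.
\end{lemma}

\begin{proof}
Let $E\subset H^2_0(\Omega)$ be spanned by the first $k$ buckling
eigenfunctions. For $u\in E$ and $f=-\Delta u$ we have $Gf=u$. Therefore
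$$
 \mathcal C_{\Omega,\Lambda}(f)=\|\Delta u\|^2-\Lambda\|\nabla u\|^2\leq0,
 \qquad
 \langle w,(I-\Lambda G)f\rangle=-\langle w,(\Delta+\Lambda)u\rangle=0
$$
for all $w\in W$. The last equality holds because $C_c^\infty(\Omega)$ is
dense in $H^2_0(\Omega)$. Thus the sum $\Delta E+W$ is direct, it has
dimension $k+m$, and $\mathcal C_{\Omega,\Lambda}\leq0$ on it.

Suppose that $\lambda_{k+m}\geq\Lambda$. Then some nonzero element $f+w$ of
this sum is orthogonal to all Dirichlet eigenfunctions with eigenvalue below
$\Lambda$. On their orthogonal complement $I-\Lambda G\geq0$. Hence
$\mathcal C_{\Omega,\Lambda}(f+w)=0$, which forces $w=0$ and
$(I-\Lambda G)f=0$. So $0\neq u\in H^2_0(\Omega)$ solves
$(\Delta+\Lambda)u=0$. Its extension by zero is a compactly supported
solution of the same equation on $\R^d$, which is impossible.
\end{proof}

For thin domains we shall need a uniform margin between the two lowest
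eigenvalues.

\begin{lemma}\label{Lem2.2}
If $d\geq2$, then $\lambda_1(\Omega)\leq(1-1/d)\,\Lambda_1(\Omega)$.
\end{lemma}

\begin{proof}
Let $u$ be a real first buckling eigenfunction with $\|u\|=1$. Put
$a_j=\|\partial_ju\|^2>0$ and $S=\sum_ja_j$. Then
$\sum_j\|\nabla\partial_ju\|^2=\|\Delta u\|^2=\Lambda_1S$ and
$S\leq\Lambda_1$. The function
$$
 v=e^{\ii\sqrt{a_j}\,x_j}\bigl(u+\ii a_j^{-1/2}\partial_ju\bigr)
 \in H^1_0(\Omega)
$$
satisfies $\|v\|^2=2$ and
$\|\nabla v\|^2=S+a_j^{-1}\|\nabla\partial_ju\|^2-2a_j$.
Multiply the inequality $\|\nabla v\|^2\geq2\lambda_1$ by $a_j$ and sum over
$j$. Since $\sum_ja_j^2\geq S^2/d$, we obtain
$$
 2\lambda_1\leq\Lambda_1+(1-2/d)S\leq(2-2/d)\Lambda_1 .\qedhere
$$
\end{proof}

\section{Billiard trajectories with large total turning}\label{Sec3}

Let $K$ and $K_n$ be nonempty open convex sets. We write $K_n\to K$ if every
compact subset of $K$ lies in $K_n$ for large $n$, and every compact set
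disjoint from $\overline K$ is disjoint from $K_n$ for large $n$. By the
Blaschke selection theorem, a sequence of convex sets containing a fixed
ball has a convergent subsequence. If $K_n\to K$ and $x_n\in\partial K_n$
tend to $x$, then $x\in\partial K$, and every limit of outward unit normals
at $x_n$ is an outward normal at $x$. A boundary point is \emph{regular} if
its outward unit normal $\nu(x)$ is unique. Almost every boundary point is
regular, and $\nu$ is continuous on the set of regular points. For these
facts and for John's theorem, used in Section~\ref{Sec5}, see~\cite{Sc}.

By a \emph{cylinder} we mean a set $K=\omega\times\R^q\subset\R^p\times\R^q$,
where $p\geq1$, $q\geq0$, $p+q=d$, and $\omega$ is bounded, open and convex.
The case $q=0$ is that of a bounded convex domain.

A \emph{trajectory} in $K$ is a sequence of regular boundary points
$x_0,\dots,x_N$, $N\geq1$, such that the open chords $(x_{j-1},x_j)$ lie in
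$K$ and the law of reflection holds at $x_1,\dots,x_{N-1}$. Let $\theta_j$
be the unit vector directed from $x_{j-1}$ to $x_j$. The vectors $\theta_j$
and $\theta_{j+1}$ have the same orthogonal projection $\xi_j$ onto
$\nu(x_j)^\perp$; at $x_0$ and $x_N$ we use the one vector that is defined.
Define $\beta_j\in(0,\pi/2]$ by $|\xi_j|=\cos\beta_j$. The trajectory turns
by the angle $2\beta_j$ at $x_j$. We call it \emph{admissible} if
\begin{equation}\label{eq3.1}
 \text{the pairs }(x_j,\xi_j),\ 0\leq j\leq N,\text{ are distinct},
 \qquad\text{and}\qquad
 \sum_{j=0}^N\beta_j>\pi.
\end{equation}

For bounded $K$, the billiard map $(x_j,\xi_j)\mapsto(x_{j+1},\xi_{j+1})$ is
defined almost everywhere. It is invertible and preserves the finite measure
$dS(x)\,d\xi$, which corresponds to the invariant measure on oriented lines.
Hence almost every initial point generates an infinite trajectory. By the
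Poincar\'e recurrence theorem, $\sum_{j\geq0}\beta_j=\infty$ along almost
every trajectory.

\begin{proposition}\label{Prop3.1}
Every cylinder $K\subset\R^d$, $d\geq2$, has an admissible trajectory.
\end{proposition}

\begin{proof}
Let $q\geq1$. Take an infinite trajectory in $\omega$ with
$\sum\beta_j=\infty$; if $p=1$, it simply bounces between the two endpoints.
Lift it to $K$ by replacing each direction $\theta$ with
$(\theta,e)/\sqrt2$, where $e\in\R^q$ is a fixed unit vector. The reflection
points of the lift are distinct, and each $\sin\beta_j$ is divided by
$\sqrt2$. A long enough segment of the lift is admissible.

Now let $K$ be bounded, and suppose that it has no admissible trajectory.
For a trajectory with $\sum\beta_j=\infty$, let $N$ be the least integer
with $\beta_0+\dots+\beta_N>\pi$. Two of the first $N+1$ pairs $(x_j,\xi_j)$
coincide. So the trajectory is periodic with period at most $N$, and it is a
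closed polygon with total turning at most $2\pi$. By Fenchel's theorem for
polygons~\cite[Sec.~3]{Mi}, the total turning of a closed polygon in $\R^d$
is at least $2\pi$, with equality only for a convex plane polygon traversed
once, a doubled segment being allowed. We conclude that
\begin{equation}\label{eq3.2}
 \text{almost every trajectory is a convex plane polygon with }
 \textstyle\sum\beta_j=\pi,
\end{equation}
the sum being taken over one period. We show that this is impossible.

Let $d\geq3$. The normal at a reflection point is parallel to the difference
of the two adjacent directions, so it lies in the plane of the polygon. Thus
\begin{equation}\label{eq3.3}
 (x-y)\wedge\nu(x)\wedge\nu(y)=0
\end{equation}
for almost every pair of boundary points joined by a chord in $K$. If the
segment between two regular points lies in $\partial K$, their normals agree
and~\eqref{eq3.3} holds as well. By continuity, any two normal lines at
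regular points are coplanar. A family of pairwise coplanar lines lies in one
plane, or consists of parallel lines, or passes through one point. The
normals of $K$ span $\R^d$, so all normal lines pass through a point $c$.
The Lipschitz function $|x-c|^2$ then has zero gradient almost everywhere on
$\partial K$, and $K$ is a ball. In a ball $\beta_j$ is constant along each
trajectory, so~\eqref{eq3.2} would require $\pi/\beta_0$ to be an integer
almost everywhere. This is false.

Let $d=2$. By Fubini's theorem, for almost every regular point $x$ there are
polygons as in~\eqref{eq3.2} with a vertex at $x$ whose angles $\beta(x)$
are less than $\pi/2$ and tend to $\pi/2$. Let $y$ be the other end of the
normal chord from $x$. The two vertices $y_\pm$ adjacent to $x$ tend to $y$
from opposite sides. Since the polygon is convex and inscribed in $K$, the
angle $\beta(y_\pm)$ is the angle at $y_\pm$ between the chord $y_\pm x$ and
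the boundary arc cut off by this chord. Therefore $\beta(y_+)+\beta(y_-)$
tends to the interior angle $\alpha(y)$ of $K$ at $y$. From
$\beta(x)+\beta(y_+)+\beta(y_-)\leq\pi$ we get $\alpha(y)\leq\pi/2$.

The set $V$ of boundary points with interior angle at most $\pi/2$ has at
most four elements. We have shown that almost every normal chord ends in
$V$. By continuity, the normal chord from every regular point does. Choose
$v\in V$ and regular points $x_l$ tending to $v$ from one side, whose normal
chords end at one and the same point $v'\in V$. The directions of $v-x_l$
and of the tangents at $x_l$ converge to the same one-sided tangent at $v$.
Hence $v'\neq v$, and $v'-v$ is perpendicular to this tangent. As
$\alpha(v)\leq\pi/2$, the segment $[v,v']$ lies in $\partial K$. The normals
at its interior points are infinitely many parallel lines, and they cannot
all meet $V$. This contradiction completes the proof.
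\end{proof}

To reflect beams at a nonsmooth boundary we need a bound on the curvature at
the reflection points. We use the following result of Sch\"utt and
Werner~\cite[Lemma~4]{SW}. If a bounded convex set in $\R^d$ contains the
unit ball and $0<\rho<1$, then the boundary points that lie on a ball of
radius $\rho$ contained in its closure make up at least the fraction
$(1-\rho)^{d-1}$ of its surface area.

\begin{lemma}\label{Lem3.2}
Let $K_n$ be bounded open convex sets that contain the unit ball and converge
to a cylinder $K$. After passing to a subsequence, there are $\rho>0$ and
trajectories $x_0^n,\dots,x_N^n$ in $K_n$ that converge to an admissible
trajectory in $K$, such that each $x_j^n$ lies on the boundary of a ball of
radius $\rho$ contained in $K_n$.
\end{lemma}

\begin{proof}
Fix an admissible trajectory $\Gamma$ in $K$ with $N$ chords, and let $L$ be
the oriented line of its first chord. Suppose that oriented lines $L_n\to L$
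generate trajectories in $K_n$. The ends of their first chords converge to
those of $\Gamma$. The normals converge too, since the points of $\Gamma$
are regular. Hence the reflected lines converge, and by induction so do all
$N+1$ points and normals.

It follows that for every $\varepsilon>0$ there is a neighbourhood $U$ of $L$
with the following property. For large $n$, almost every line in $U$
generates a trajectory in $K_n$ whose points and normals are within
$\varepsilon$ of those of $\Gamma$. Choose $\varepsilon$ so small that the
conditions~\eqref{eq3.1} and $\beta_j>0$ hold for all limits of these
trajectories. All their points lie well inside a fixed ball $B$ that
contains the unit ball.

Apply the Sch\"utt--Werner bound to $K_n\cap B$, whose surface area is at most
that of $B$. The points of $\partial K_n\cap B$ without an inner ball of
radius $\rho$ have measure at most $C\rho$, uniformly in $n$. Since the
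billiard map preserves measure, the lines in $U$ whose trajectories meet
such a point have measure at most $C'(N+1)\rho$. For small $\rho$ this is
less than the measure of $U$. Choose one of the remaining trajectories for
each $n$, and pass to a convergent subsequence. The limit points have inner
balls of radius $\rho$ in $K$, so they are regular, and the limit is an
admissible trajectory.
\end{proof}

\section{Beams along a trajectory}\label{Sec4}

\begin{proposition}\label{Prop4.1}
Let $K_n$ and $K$ be as in Lemma~\ref{Lem3.2}, let $h_n\to0^+$, and let
$m\geq1$. For infinitely many $n$ there is an $m$-dimensional space of
solutions of $(h_n^2\Delta+1)w=0$ on $\R^d$ on which
$\mathcal C_{K_n,h_n^{-2}}$ is negative definite.
\end{proposition}

\begin{proof}
We write $h=h_n$ and take the trajectories given by Lemma~\ref{Lem3.2}. Their
directions, chord lengths, normals and tangential components are denoted by
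$\theta_j^n,\ell_j^n,\nu_j^n,\xi_j^n$. Symbols without the superscript refer
to the admissible limit. Passing to a subsequence, we assume that
$e^{\ii\ell_j^n/h}\to c_j$.

We first define the beams. For $1\leq j\leq N$ let $O_j^n:\R^d\to\R^{d-1}$ be
the orthogonal projection onto $(\theta_j^n)^\perp$ followed by an isometry,
chosen so that $O_j^n\to O_j$. For $x\in\R^d$ put
$$
 s=\theta_j^n\cdot(x-x_{j-1}^n),\qquad
 X=h^{-1/2}O_j^n(x-x_{j-1}^n),\qquad
 \delta_j(x)=h^{1/2}|X|.
$$
Thus $\delta_j$ is the distance to the line of the $j$-th chord. Let
$\mathcal P$ be the dense subspace of $L^2(\R^{d-1})$ formed by the functions
$a(X)=\int\hat a(\eta)e^{\ii\eta\cdot X}d\eta$ with $\hat a\in C_c^\infty$.
For $a_j\in\mathcal P$ and small $h$, define
\begin{equation}\label{eq4.1}
 \begin{aligned}
 w_j(x)&=h^{-(d-1)/4}e^{\ii s/h}A_j(s,X),\\
 A_j(s,X)&=\int\hat a_j(\eta)
 \exp\Bigl(\ii\eta\cdot X
 -\frac{\ii s|\eta|^2}{1+\sqrt{1-h|\eta|^2}}\Bigr)d\eta .
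 \end{aligned}
\end{equation}
This is a superposition of plane waves with wave vectors of length $1/h$, so
$(h^2\Delta+1)w_j=0$ exactly. As $h\to0$, the amplitude $A_j(s,\cdot)$ tends
to $e^{\ii s\Delta/2}a_j$, locally uniformly in $(s,X)$. We put
$w=w_1+\dots+w_N$ and $w_0=w_{N+1}=0$.

Convexity confines each beam to its chord. Indeed, a ball of fixed radius
about the midpoint of the $j$-th chord lies in $K_n$ for large $n$. The gauge
function of $K_n$ relative to this midpoint is therefore Lipschitz uniformly
in $n$. It equals $|2s/\ell_j^n-1|$ on the line of the chord, is at most one
on $\overline{K_n}$, and equals one on $\partial K_n$. Consequently
\begin{equation}\label{eq4.2}
 |s|\leq C(1+\delta_j)\ \text{ on }\overline{K_n},
 \qquad
 \dist\bigl(x,\{x_{j-1}^n,x_j^n\}\bigr)\leq C\delta_j(x)
 \ \text{ on }\partial K_n .
\end{equation}
The first bound reads $|s|\leq C+Ch^{1/2}|X|$. So for small $h$ and large
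$|X|$, the $\eta$-gradient of the phase in~\eqref{eq4.1} has length at least
$|X|/2$, while its higher derivatives are $O(|X|)$. Integration by parts
gives, for every $L$,
\begin{equation}\label{eq4.3}
 |w_j|+h^{-1/2}\bigl|h\nabla w_j-\ii\theta_j^nw_j\bigr|
 \leq C_Lh^{-(d-1)/4}\bigl(1+h^{-1/2}\delta_j\bigr)^{-L}
 \quad\text{on }\overline{K_n}.
\end{equation}
The area of $\partial K_n$ inside any ball of radius $r$ is at most
$Cr^{d-1}$. By~\eqref{eq4.2} and~\eqref{eq4.3}, the traces of $w_j$ and
$h\nabla w_j$ are thus bounded in $L^2(\partial K_n)$ and concentrate at
distance $O(h^{1/2})$ from the two ends of the chord.

Next we describe these traces. At $x_j$ introduce coordinates $(u,t)$, with
$u\in\nu_j^\perp$ and $t$ measured along $-\nu_j$. In a small box centred at
$x_j$, the set $K_n$ is given by $t>\varphi_n(u)$, where the convex functions
$\varphi_n$ are uniformly Lipschitz. Since $x_j$ is regular,
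\begin{equation}\label{eq4.4}
 \nabla\varphi_n(u)\to0\qquad\text{as }n\to\infty\text{ and }u\to0.
\end{equation}
Let $\chi_j$ be a smooth cutoff supported in the box and equal to one near
$x_j$. We use the same box and cutoff for coinciding points $x_j$, and
disjoint boxes for distinct ones. For $0\leq j\leq N$, let $f_j^+$ and
$f_j^-$ be the traces of $\chi_jw_j$ and $\chi_jw_{j+1}$, regarded as
functions of $u$. They belong to the arriving and the departing beam. Put
$f_j=f_j^++f_j^-$. We have $\theta_j\cdot\nu_j=\sin\beta_j$ and
$\theta_{j+1}\cdot\nu_j=-\sin\beta_j$. Hence~\eqref{eq4.2}--\eqref{eq4.4}
give
\begin{equation}\label{eq4.5}
 w=\sum_{j=0}^Nf_j+o(1),\qquad
 h\partial_\nu w=\sum_{j=0}^N\ii\sin\beta_j\,(f_j^+-f_j^-)+o(1)
\end{equation}
in $L^2(\partial K_n)$, and
\begin{equation}\label{eq4.6}
 h\nabla_uf_j^\pm=\ii\xi_jf_j^\pm+o(1),\qquad
 |\nabla\varphi_n|\,f_j^\pm=o(1)
\end{equation}
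in $L^2(du)$. By the last relation, $dS$ may be replaced with $du$ in all
inner products of these functions.

Different reflections do not interact:
\begin{equation}\label{eq4.7}
 \langle f_j^\pm,f_l^{\pm}\rangle\to0\qquad(j\neq l)
\end{equation}
for all four choices of signs. If $x_j\neq x_l$, the supports are disjoint.
If $x_j=x_l$, then $\xi_j\neq\xi_l$ by admissibility. In that case
integration by parts and~\eqref{eq4.6} show that $\xi_j-\xi_l$ times the
inner product tends to zero.

To compute the inner products at a single reflection, parametrize
$\partial K_n$ near $x_j^n$ by
$$
 x=x_j^n+h^{1/2}Y-h\psi_n(Y)\nu_j^n,\qquad Y\in(\nu_j^n)^\perp,
$$
and identify $(\nu_j^n)^\perp$ with $\nu_j^\perp$ by rotations tending to the
identity. The function $\psi_n$ is convex. The inner ball gives
$0\leq\psi_n(Y)\leq|Y|^2/\rho$ for $|Y|<\rho h^{-1/2}$. Along a subsequence
independent of the profiles $a_j$, the functions $\psi_n$ therefore converge
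locally uniformly to a function $\psi^{(j)}$. Substituting
in~\eqref{eq4.1}, we find that
$$
 (\sin\beta_j)^{1/2}\,h^{(d-1)/4}e^{-\ii h^{-1/2}\xi_j^n\cdot Y}f_j^\pm
 \longrightarrow p_j^\pm
$$
pointwise in $Y$, where $p_j^+=T_j^+a_j$, $p_j^-=T_j^-a_{j+1}$,
$p_0^+=p_N^-=0$, and
$$
 \begin{aligned}
 (T_j^+a)(Y)&=(\sin\beta_j)^{1/2}c_j\,e^{-\ii\psi^{(j)}(Y)\sin\beta_j}
 \bigl(e^{\ii\ell_j\Delta/2}a\bigr)(O_jY),\\
 (T_j^-a)(Y)&=(\sin\beta_j)^{1/2}e^{\ii\psi^{(j)}(Y)\sin\beta_j}\,a(O_{j+1}Y).
 \end{aligned}
$$
The restrictions of $O_j$ and $O_{j+1}$ to $\nu_j^\perp$ have Jacobian
$\sin\beta_j$. Hence $T_j^\pm$ are unitary maps from $L^2(\R^{d-1})$ onto
$L^2(\nu_j^\perp)$. The bounds~\eqref{eq4.2} and~\eqref{eq4.3} justify
dominated convergence, and so
\begin{equation}\label{eq4.8}
 \sin\beta_j\,\langle f_j^\sigma,f_j^{\sigma'}\rangle
 \longrightarrow\langle p_j^\sigma,p_j^{\sigma'}\rangle,
 \qquad\sigma,\sigma'\in\{+,-\}.
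\end{equation}

We can now evaluate both terms of~\eqref{eq2.2}. Green's formula together
with~\eqref{eq4.5}, \eqref{eq4.7} and~\eqref{eq4.8} yields
\begin{equation}\label{eq4.9}
 h^{-1}\bigl(h^2\|\nabla w\|^2-\|w\|^2\bigr)
 =\Re\int_{\partial K_n}\overline w\,h\partial_\nu w\,dS
 \longrightarrow\sum_{j=0}^N2\Im\langle p_j^+,p_j^-\rangle .
\end{equation}
For the other term fix $\varepsilon>0$. Choose real functions
$E_j\in C_c^\infty[0,\infty)$ with $E_j(0)=1$ and
$$
 \gamma_j:=\int_0^\infty\bigl(E_j'^2+\cos^2\beta_j\,E_j^2\bigr)d\tau
 \leq\cos\beta_j+\varepsilon .
$$
This is possible because the infimum of the integral is $\cos\beta_j$. Define
$$
 e=\sum_{j=0}^Nf_j(u)\,E_j\Bigl(\frac{t-\varphi_n(u)}h\Bigr)
 +\sum_{j=1}^N(1-\chi_{j-1}-\chi_j)\,\kappa(\delta_j)\,w_j ,
$$
where each term of the first sum is written in its own box and extended by
zero. Here $\kappa$ is a smooth function equal to zero on $[0,r]$ and to one
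on $[2r,\infty)$. By~\eqref{eq4.2} we can fix $r>0$ so small that
$\chi_{j-1}+\chi_j=1$ at all boundary points with $\delta_j\leq2r$. Then
$e\in H^1(K_n)$ has the same trace as $w$.

By~\eqref{eq4.2} and~\eqref{eq4.3}, the second sum is $O(h^L)$ in
$H^1(K_n)$ for every $L$. In the first sum put $\tau=(t-\varphi_n(u))/h$, so
that $dx=h\,du\,d\tau$. By~\eqref{eq4.6}, the operator $h\nabla$ applied to
the $j$-th term gives $(\ii\xi_jE_j,E_j')f_j+o(1)$ in $L^2(du\,d\tau)$.
Using~\eqref{eq4.7} and~\eqref{eq4.8} again, we obtain
\begin{equation}\label{eq4.10}
 h\|\nabla e\|^2\longrightarrow
 \sum_{j=0}^N\frac{\gamma_j}{\sin\beta_j}\|p_j^++p_j^-\|^2 .
\end{equation}

Both $w$ and $e$ depend linearly on $\mathbf a=(a_1,\dots,a_N)$. By
\eqref{eq2.2}, \eqref{eq4.9} and~\eqref{eq4.10}, the form
$h^{-1}\mathcal C_{K_n,h^{-2}}(w)$ is bounded above by Hermitian forms in
$\mathbf a\in\mathcal P^N$ that converge pointwise. Their limit is at most
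$\mathcal J(\mathbf a)+C\varepsilon\|\mathbf a\|^2$, where
$$
 \begin{aligned}
 \mathcal J(\mathbf a)
 &=\sum_{j=0}^N\Bigl(\cot\beta_j\,\|p_j^++p_j^-\|^2
 -2\Im\langle p_j^+,p_j^-\rangle\Bigr)\\
 &=\sum_{j=0}^N\frac{\bigl(\|p_j^+\|^2+\|p_j^-\|^2\bigr)\cos\beta_j
 +2\Re\bigl(e^{\ii\beta_j}\langle p_j^+,p_j^-\rangle\bigr)}{\sin\beta_j}.
 \end{aligned}
$$
This is a bounded Hermitian form on $L^2(\R^{d-1})^N$.

It remains to find negative directions of $\mathcal J$. Let
$t_j=\beta_0+\dots+\beta_{j-1}$, so that $t_0=0$ and $B:=t_{N+1}>\pi$. Put
$g(t)=\sin(\pi t/B)$ and $b_j=g(t_j)$; then $b_0=b_{N+1}=0$. Given
$a\in L^2(\R^{d-1})$, define
$$
 \widetilde a_1=a,\qquad
 \widetilde a_{j+1}=-e^{-\ii\beta_j}(T_j^-)^{-1}T_j^+\widetilde a_j,\qquad
 a_j=b_j\widetilde a_j .
$$
For these profiles,
$$
 \mathcal J(\mathbf a)=\|a\|^2\sum_{j=0}^N
 \frac{(b_j^2+b_{j+1}^2)\cos\beta_j-2b_jb_{j+1}}{\sin\beta_j}.
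$$
Since $\beta_j<\pi$, the $j$-th fraction is the minimum of
$\int_{t_j}^{t_{j+1}}(f'^2-f^2)\,dt$ over real functions $f$ with end values
$b_j$ and $b_{j+1}$. Therefore
$$
 \mathcal J(\mathbf a)\leq\|a\|^2\int_0^B(g'^2-g^2)\,dt
 =\frac{\pi^2-B^2}{2B}\,\|a\|^2 .
$$
So $\mathcal J$ is negative definite on an infinite-dimensional subspace. By
density, it is negative definite on an $m$-dimensional subspace of
$\mathcal P^N$. Fix this subspace and choose $\varepsilon$ small. On a
finite-dimensional space, pointwise convergence of Hermitian forms is
uniform on the unit sphere. Hence for all large $n$ in our subsequence,
$\mathcal C_{K_n,h^{-2}}(w)<0$ for every nonzero $\mathbf a$ in the subspace.
In particular, the corresponding functions $w$ form an $m$-dimensional space.
\end{proof}

\section{Thin domains and proof of the main theorem}\label{Sec5}

When the domains grow only in some directions, the wavelength is comparable
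to their thickness. In this case we use the lowest mode of the limiting
waveguide.

\begin{proposition}\label{Prop5.1}
Let $K=\omega\times\R^q$ be a cylinder with $q\geq1$ and
$\lambda_1(\omega)<1$. Let $\Omega_n\to K$ be bounded open convex sets
contained in a fixed set $\{(y,z)\in\R^p\times\R^q:|y|<M\}$, and let
$m\geq1$. For all large $n$, the form $\mathcal C_{\Omega_n,1}$ is negative
definite on an $m$-dimensional space of solutions of $(\Delta+1)w=0$ on
$\R^d$.
\end{proposition}

\begin{proof}
Let $\mu=\lambda_1(\omega)$, and let $\phi$ be the normalized first Dirichlet
eigenfunction of $\omega$. For small $\varepsilon>0$ define $t,\tau>0$ by
$t^2=\mu+\varepsilon$ and $\tau^2=1-t^2$. Let $\mathcal G$ be the inverse of
$-\Delta+\tau^2$ on $\omega$ with Dirichlet conditions. Then
$\mathcal G\phi=(1-\varepsilon)^{-1}\phi$.

Convolution with a fundamental solution gives a solution $\chi$ of
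$(\Delta+t^2)\chi=-\phi$ in $\omega$ that stays bounded in $L^2(\omega)$ as
$\varepsilon\to0$. The function $W=\phi+\varepsilon\chi$ satisfies
$$
 (\Delta+t^2)W=0,\qquad
 \|W\|^2-\langle W,\mathcal GW\rangle
 =-\frac{\varepsilon}{1-\varepsilon}+O(\varepsilon^2).
$$
Fix $\varepsilon$ for which the last quantity is negative.

We may replace $W$ with a finite sum
$\sum_lc_le^{\ii t\theta_l\cdot y}$, $|\theta_l|=1$, because such sums are
dense among the solutions in $L^2(\omega)$. Here is the standard argument.
Suppose that $f\in L^2(\omega)$ is orthogonal to all these plane waves. Its
Fourier transform is an entire function vanishing on the sphere of radius
$t$, and so is divisible by $\xi\cdot\xi-t^2$. By~\cite[Theorem~7.3.2]{Ho},
$f=(\Delta+t^2)g$ with $g$ supported in $\overline\omega$. Then
$g\in H^2(\R^p)$, and dilation and mollification show that
$g\in H^2_0(\omega)$. Hence $f$ is orthogonal to every solution in
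$L^2(\omega)$.

With this $W$ and $V=\mathcal GW\in H^1_0(\omega)$, we have
\begin{equation}\label{eq5.1}
 -\sigma:=\|W\|^2-2\Re\langle W,V\rangle+\|\nabla V\|^2+\tau^2\|V\|^2<0 .
\end{equation}
Fix $\zeta\in\R^q$ with $|\zeta|=\tau$, and fix an $m$-dimensional space of
functions $a(z)=\int\hat a(\eta)e^{\ii\eta\cdot z}d\eta$ with
$\hat a\in C_c^\infty(\R^q)$. For small $\delta>0$ put
$$
 \begin{aligned}
 w(y,z)&=\delta^{q/2}\int\hat a(\eta)\,e^{\ii(\zeta+\delta\eta)\cdot z}
 \sum_lc_l\,e^{\ii\sqrt{1-|\zeta+\delta\eta|^2}\;\theta_l\cdot y}\,d\eta,\\
 v(y,z)&=\delta^{q/2}a(\delta z)\,e^{\ii\zeta\cdot z}\,V(y).
 \end{aligned}
$$
Then $(\Delta+1)w=0$ on $\R^d$ and $v\in H^1_0(K)$. By Plancherel's theorem
in $z$, the function $w$ is square integrable on $\{|y|<M\}$, and its
$L^2$-distance there from $\delta^{q/2}a(\delta z)e^{\ii\zeta\cdot z}W(y)$
tends to zero with $\delta$. Thus~\eqref{eq5.1} gives
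$$
 \int_K\bigl(|w|^2-2\Re(\overline wv)+|\nabla v|^2\bigr)dx
 \longrightarrow-\sigma\|a\|^2\qquad\text{as }\delta\to0 .
$$
Fix $\delta$ so that the left side is a negative definite form in $a$. It
remains negative definite when the functions $v$ corresponding to a basis
are replaced with close approximations from $C_c^\infty(K)$. Their supports
lie in $\Omega_n$ for large $n$, and $\|w\|_{L^2(\Omega_n)}\to\|w\|_{L^2(K)}$
by dominated convergence. The assertion now follows from~\eqref{eq2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Suppose that~\eqref{eq1.2} fails for every $C$. After scaling, there are
bounded convex open sets $\Omega_n$ and indices $k_n$ such that
\begin{equation}\label{eq5.2}
 \Lambda_{k_n}(\Omega_n)=1,\qquad
 \lambda_{k_n+m}(\Omega_n)\geq1,\qquad
 \diam\Omega_n\to\infty .
\end{equation}
By John's theorem we may assume that
$\mathcal E_n\subset\Omega_n\subset d\,\mathcal E_n$. Here $\mathcal E_n$ is
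an open ellipsoid centred at the origin, with semiaxes
$r_{1,n}\leq\dots\leq r_{d,n}$ along the coordinate axes, and
$r_{d,n}\to\infty$. Passing to a subsequence, we have one of two cases.

Suppose first that $r_{1,n}\to\infty$. Put $h_n=1/r_{1,n}$ and
$K_n=h_n\Omega_n$. These sets contain the unit ball. Along a further
subsequence, $K_n\to K$, and for some $p\geq1$ the ratios $r_{i,n}/r_{1,n}$
are bounded for $i\leq p$ and tend to infinity for $i>p$. The convex set $K$
is bounded in the first $p$ coordinates and contains
$\{0\}\times\R^{d-p}$, so it is a cylinder. Since
$\Lambda_{k_n}(K_n)=h_n^{-2}$, Proposition~\ref{Prop4.1} and
Lemma~\ref{Lem2.1} give $\lambda_{k_n+m}(K_n)<h_n^{-2}$ for infinitely many
$n$. This contradicts~\eqref{eq5.2}.

Suppose now that $r_{i,n}$ is bounded for $i\leq p$ and tends to infinity for
$i>p$, where $1\leq p<d$. Write $x=(y,z)\in\R^p\times\R^q$. Then
$\Omega_n\subset\{|y|<M\}$ for a fixed $M$. Let
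$\omega_n(z)=\{y:(y,z)\in\Omega_n\}$. Applying the Poincar\'e inequality on
each section and using Lemma~\ref{Lem2.2}, we get
$$
 \inf_z\lambda_1(\omega_n(z))\leq\lambda_1(\Omega_n)
 \leq(1-1/d)\,\Lambda_1(\Omega_n)\leq1-1/d .
$$
Choose $z_n$ with $\lambda_1(\omega_n(z_n))\leq1-1/(2d)$. Fix
$\varepsilon\in(0,1)$ so that $\mu_0:=(1-\varepsilon)^{-2}(1-1/(2d))<1$, and
put $\omega_n'=(1-\varepsilon)\omega_n(z_n)$. By convexity,
$$
 \Omega_n\supset\omega_n'\times
 \{z:|z-(1-\varepsilon)z_n|<\varepsilon r_{p+1,n}\},
 \qquad\lambda_1(\omega_n')\leq\mu_0 .
$$
Translate $\Omega_n$ by $(0,-(1-\varepsilon)z_n)$. The convex sets
$\omega_n'$ lie in a fixed ball, and the eigenvalue bound keeps their
widths, and hence their inradii, bounded below. Along a subsequence they
converge to a bounded convex open set $\omega'$, and
$\lambda_1(\omega')\leq\mu_0$ by monotonicity and scaling. Along a further
subsequence $\Omega_n$ converges to a convex set that contains
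$\omega'\times\R^q$ and lies in $\{|y|\leq M\}$. This set is a cylinder
$\omega\times\R^q$ with $\lambda_1(\omega)\leq\mu_0<1$.
Proposition~\ref{Prop5.1} and Lemma~\ref{Lem2.1} again
contradict~\eqref{eq5.2}. This proves~\eqref{eq1.2}.

Finally, $\Omega$ lies in a cube $Q$ of side $\diam\Omega$ and in a slab of
width $\width\Omega$. Therefore
$$
 \Lambda_k(\Omega)\geq\lambda_k(Q)\geq\frac{c_d\,k^{2/d}}{(\diam\Omega)^2},
 \qquad
 \Lambda_k(\Omega)\geq\lambda_1(\Omega)\geq\frac{\pi^2}{(\width\Omega)^2}.
$$
Inserted in~\eqref{eq1.2}, these bounds give assertions 1 and 2.
\end{proof}

\section{Examples and applications}\label{Sec6}

\noindent\textbf{Planar domains with rotational symmetry.}
The following result needs neither convexity nor regularity. As in Payne's
original argument~\cite{Pa}, the trial functions are derivatives of buckling
eigenfunctions. For $n=2$ its conclusion is contained in the theorem of
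Levitin and Polterovich~\cite{LP}.

\begin{proposition}\label{Prop6.1}
Let $\Omega\subset\mathbb C$ be a bounded open set invariant under
$z\mapsto e^{2\pi\ii/n}z$. Then $\lambda_{k+1}\leq\Lambda_k$ for every $k$
that is not divisible by $n$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda_k<\lambda_{k+1}$. Then $\Lambda_k<\Lambda_{k+1}$, so the
span $E$ of the first $k$ buckling eigenfunctions is invariant under the
rotation. For $j\in\mathbb Z/n\mathbb Z$, say that $u$ has type $j$ if
$u(e^{2\pi\ii/n}z)=e^{2\pi\ii j/n}u(z)$. Let $E_j$ be the subspace of $E$ of
type $j$, and put $b_j=\dim E_j$. Let $d_j$ be the number of Dirichlet
eigenvalues of type $j$ that do not exceed $\Lambda_k$. Then $\sum b_j=k$ and
$\sum d_j\leq k$.

For $u\in E$ we have $\|\Delta u\|^2\leq\Lambda_k\|\nabla u\|^2$, and hence
$\|\nabla u\|^2\leq\Lambda_k\|u\|^2$. The min--max principle within type $j$
gives $b_j\leq d_j$. So $b_j=d_j$ for all $j$.

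Now let $u\in E_j$ and $v=(\partial_1+\ii\partial_2)u$. The function $v$
lies in $H^1_0(\Omega)$ and has type $j+1$. By Plancherel's theorem,
$\|v\|=\|\nabla u\|$ and $\|\nabla v\|=\|\Delta u\|$. Thus $u\mapsto v$ is
injective and $\|\nabla v\|^2\leq\Lambda_k\|v\|^2$. It follows that
$b_j\leq d_{j+1}=b_{j+1}$ for every $j\in\mathbb Z/n\mathbb Z$. All the $b_j$
are therefore equal, and $n$ divides $k$.
\end{proof}

For example, $\lambda_3\leq\Lambda_2$ on every bounded planar open set with a
rotational symmetry of order at least three.

\medskip
\noindent\textbf{Domains on which the conjecture holds at every index.}
Let $\Omega$ be a bounded convex planar domain with a rotational symmetry of
order $n\geq k_0(2,1)$. Proposition~\ref{Prop6.1} covers all $k<n$, and
Theorem~\ref{Thm1.1} covers all $k\geq n$. So Payne's conjecture holds in
full on $\Omega$. This applies, in particular, to all regular polygons and
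regular Reuleaux polygons with sufficiently many sides.

In every dimension, assertion~2 of Theorem~\ref{Thm1.1} gives the full
conjecture on all convex domains that are sufficiently long or sufficiently
flat. Examples are thin simplices, flat lenses and needle-shaped
ellipsoids. No symmetry is needed, and the required aspect ratio depends
only on the dimension.

\medskip
\noindent\textbf{The remaining cases.}
A convex counterexample to~\eqref{eq1.1} in $\R^d$ must satisfy
$$
 k<k_0(d,1),\qquad \diam\Omega<A(d,1)\width\Omega .
$$
Up to similarity, the closures of such domains lie in a family of convex
bodies that is compact in the Hausdorff metric. In the plane, $k$ must in
addition be even by~\cite{LP}, and divisible by the order of every rotational
symmetry of $\Omega$. We do not exclude these cases, and
Theorem~\ref{Thm1.1} says nothing about nonconvex domains.

\end{document}
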